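# q-Viscous Burgers' Equation: Uniqueness, Stability of Soliton Fission and q-Semiclassical Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nalci Tumer and Pashaev found an exact solution of the $q$-viscous Burgers' equation with $q<1$ in which one shock soliton splits into two. We study the initial value problem near an arbitrary multi-shock soliton of this equation, with wave numbers $k_1<\dots<k_N$, and obtain a sharp alternative. If $k_1\le 0\le k_N$, the soliton is asymptotically stable under localized perturbations, with explicit phase shifts. Otherwise no nonzero compactly supported perturbation has a regular solution, even for a short time. Global regular solutions are unique for all bounded data, although local ones need not be. We determine which shocks can split, and show that stable processes exist with any numbers of incoming and outgoing solitons. In the stable case, a perturbation of any size gives a global solution for $q$ close to $1$, and this solution tends to that of Burgers' equation as $q\to1$.

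## 1 Introduction

Burgers' equation is the basic model in which nonlinear steepening is balanced by diffusion. The Cole–Hopf transformation [1], [2] reduces it to the heat equation, and positivity of the heat kernel then gives a complete picture. Bounded data have a global regular solution, which is unique by Widder's theorem [3]. Shocks are stable [4], and colliding shocks merge.

Several $q$-deformations of this model have been studied [5], [6]. Nalci Tumer and Pashaev [7] introduced the $q$-diffusive heat equation

$$\phi_t=[\nu\partial_x^2]_q\,\phi,\qquad [A]_q=\frac{q^A-1}{q-1},\tag{1}$$

and, for $u=\phi_x/\phi$, the $q$-viscous Burgers' equation

$$u_t=\Big(\big[\nu(\partial_x+u)^2\big]_q\cdot 1\Big)_x .\tag{2}$$

They constructed multi-shock solitons and observed in a three-wave example that a shock can split when $q<1$. Fission and multi-kink solutions are also known for equations of finite order, such as the Sharma–Tasso–Olver equation [8], [9], [10].

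An exact solution does not tell us whether nearby data also split, or whether they have a solution at all. To our knowledge these questions have not been studied for (2). Extensions of Widder's theorem to nonlocal operators [11], [12] concern positive kernels, whereas the kernel of (1) changes sign for $q<1$. Exponentially strong dissipation was treated in [13], but with the usual quadratic nonlinearity.

In this paper we answer these questions for all multi-shock solitons with $q<1$. Our main result, Theorem 4.6, states that such a soliton is stable under localized perturbations if its limiting values satisfy

$$u(-\infty)\le 0\le u(+\infty).$$

If this condition fails, every nonzero sufficiently localized perturbation destroys regularity at once. The fission found in [7] lies exactly on the border, and it is stable.

In Section 2 we derive a bound for positive solutions which replaces the maximum principle. In Section 3 we combine it with complex analysis to prove uniqueness and unique continuation. Section 4 contains the fission criterion, the main theorem and examples showing its sharpness. Finally, we treat the limit $q\to1$.

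## 2 q-Diffusive Heat Equation

Let $0<q<1$ and $\nu>0$. Until Section 5 we measure $x$ in units of $\sqrt{\nu\ln(1/q)}$ and $t$ in units of $1-q$. This does not change the signs of wave numbers, and (1) becomes

$$\phi_t=\omega(\partial_x)\phi,\qquad \omega(k)=1-e^{-k^2}.\tag{3}$$

We write complex wave numbers as $k=\kappa+i\xi$, so that

$$\operatorname{Re}\omega(k)=1-e^{\xi^2-\kappa^2}\cos 2\kappa\xi .\tag{4}$$

This is nonpositive on the imaginary axis and unbounded above on every other vertical line. The letters $C,c$ denote positive constants which may change from line to line.

### 2.1 Positive Solutions

Let $\Gamma_s(x)=(4\pi s)^{-1/2}e^{-x^2/4s}$, and let $Wf=\Gamma_1*f$ be the Weierstrass transform, which represents $e^{\partial_x^2}$. It is injective on functions of exponential growth, since $e^{x^2/4}Wf(x)$ is a two-sided Laplace transform of $\Gamma_1f$. Applying $W$ to (3) removes the derivatives of infinite order.

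**Definition 2.1.** Let $I=[0,T]$ with $T>0$, or $I=[0,\infty)$. A *solution* on $I$ is a continuous function $f$ on $\mathbb R\times I$ which has a bound $|f|\le Ce^{M|x|}$ on each compact time interval and satisfies

$$Wf(x,t)-Wf(x,0)=\int_0^t\big(Wf-f\big)(x,s)\,ds .\tag{5}$$

Put $\rho_{\alpha,\beta}(x)=e^{\alpha x}$ for $x\le0$ and $\rho_{\alpha,\beta}(x)=e^{\beta x}$ for $x\ge0$. The solution has *type* $(\alpha,\beta)$ if

$$e^{-t}\,W|f|(x,t)+\int_0^te^{-s}|f(x,s)|\,ds\le C\rho_{\alpha,\beta}(x)\qquad(x\in\mathbb R,\ t\in I).\tag{6}$$

Plane waves $e^{kx+\omega(k)t}$ are solutions. Solutions of a given type form a linear space, which grows as $\alpha$ decreases or $\beta$ increases. Bounded solutions have type $(0,0)$.

**Proposition 2.2.** *A nonnegative solution with $f(x,0)\le C\rho_{\alpha,\beta}(x)$ has type $(\alpha,\beta)$.*

**Proof.** By (5), $\partial_t(e^{-t}Wf)=-e^{-t}f$. The left side of (6) therefore equals $Wf(x,0)$. Since $\rho_{\alpha,\beta}(x+y)\le\rho_{\alpha,\beta}(x)e^{(|\alpha|+|\beta|)|y|}$, we have $W\rho_{\alpha,\beta}\le C\rho_{\alpha,\beta}$. ∎

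### 2.2 Green Function

The Green function of [7] is

$$G_t(x)=\frac1{2\pi}\int e^{i\xi x}\gamma_t(\xi)\,d\xi,\qquad \gamma_t(\xi)=e^{t(1-e^{\xi^2})}\le e^{-t\xi^2}.$$

It is a Schwartz function for $t>0$. We write $S_tg=G_t*g$ and $S_0g=g$.

**Proposition 2.3.** *Let $g$ be absolutely continuous with $g'\in L^1$. Then $S_tg$ is a bounded solution on $[0,\infty)$, it tends to $g$ uniformly as $t\to0$, and*

$$|\partial_xS_tg|\le(4\pi t)^{-1/2}\|g'\|_1 .$$

*If $g(-\infty)=0$, then $|S_tg|\le\frac32\|g'\|_1$, and for every $\sigma>0$*

$$\sup_{x\le-\sigma t}|S_tg(x)|\to0\qquad(t\to\infty).\tag{7}$$

**Proof.** Let $\Theta_t(x)=\int_{-\infty}^xG_t$, so that $S_tg=g(-\infty)+\Theta_t*g'$. With $\operatorname{Si}$ the sine integral, integration by parts gives

$$\Theta_t(x)=\frac12+\frac1\pi\int_0^\infty\gamma_t(\xi)\frac{\sin\xi x}{\xi}\,d\xi=\int_0^\infty\Big(\frac12+\frac{\operatorname{Si}(\xi x)}{\pi}\Big)\big(-\gamma_t'(\xi)\big)\,d\xi .\tag{8}$$

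Here $-\gamma_t'$ is a probability density, and $|\frac\pi2-\operatorname{Si}y|\le\min(\frac\pi2,\frac2y)$ for $y>0$. If $\chi$ is the Heaviside function, it follows that

$$|\Theta_t(x)-\chi(x)|\le\min\Big(\frac12,\frac{J(t)}{|x|}\Big),\qquad J(t)=\int_0^\infty\frac{-\gamma_t'}{\xi}\,d\xi=\int_0^\infty\frac{1-\gamma_t}{\xi^2}\,d\xi .\tag{9}$$

This gives the bounds on $|S_tg|$. The derivative bound follows from $|G_t|\le(4\pi t)^{-1/2}$.

By dominated convergence $J(t)\to0$ as $t\to0$. For every $\delta>0$,

$$|S_tg(x)-g(x)|\le\frac12\int_{x-\delta}^{x+\delta}|g'|+\frac{J(t)}{\delta}\|g'\|_1 ,$$

so $S_tg\to g$ uniformly. The Fourier transform shows that $\partial_tWG_t=WG_t-G_t$ for $t>0$, and (5) follows.

For $t\ge2$ we have $J(t)=2t\int_0^\infty e^{\xi^2}\gamma_t\,d\xi\le2t\int_0^\infty e^{-t\xi^2/2}d\xi=\sqrt{2\pi t}$. For $x\le-\sigma t$, estimate (9) gives

$$|S_tg(x)|\le\frac32\int_{-\infty}^{-\sigma t/2}|g'|+\frac{2J(t)}{\sigma t}\|g'\|_1 ,$$

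which proves (7). ∎

Because $\gamma_t$ decays faster than every Gaussian, $S_tg$ is entire in $x$ for $t>0$ and satisfies (3) with a convergent power series.

**Corollary 2.4.** *Let $\Psi$ be a finite sum of plane waves with real wave numbers and positive coefficients. If $g'\in L^1$ and $\inf_x(\Psi(x,0)+g(x))>0$, then the solution $\Psi+S_tg$ is positive for small $t$.*

**Proof.** Since $\omega\ge0$ on the real axis, $\Psi(x,t)\ge\Psi(x,0)$. Moreover $S_tg\to g$ uniformly. ∎

## 3 Half-Line Transforms and Uniqueness

Our solutions grow exponentially, so we transform the two half-lines separately, following Carleman [14]. The resulting identity is an analogue of Fokas' global relation [15]. For a solution $f$ of type $(\alpha,\beta)$ define

$$H_\pm(k,t)=\int_0^{\pm\infty}e^{-kx}\,Wf(x,t)\,dx .$$

By (6), $H_+$ is analytic for $\kappa>\beta$ and $H_-$ is analytic for $\kappa<\alpha$. Each is bounded by $Ce^t$ on every smaller closed half-plane. We also introduce the entire functions

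$$R(k,t)=\int\Gamma_1(y)\int_0^ye^{k(y-z)}f(z,t)\,dz\,dy,\qquad P(k,t)=-e^{-k^2}\int_0^te^{(t-s)\omega(k)}R(k,s)\,ds .$$

**Proposition 3.1.** *In the respective half-planes,*

$$H_\pm(k,t)=e^{t\omega(k)}H_\pm(k,0)+P(k,t).\tag{10}$$

*For all complex $k$,*

$$\int_Ie^{-s}|R(k,s)|\,ds\le Ce^{2|k|^2},\qquad |P(k,t)|\le Ce^{3|k|^2+t\max(1,\operatorname{Re}\omega(k))}.\tag{11}$$

**Proof.** Let $F_\pm=\int_0^{\pm\infty}e^{-kx}f\,dx$. The bound on $W|f|$ in (6) gives absolute convergence and justifies Fubini's theorem in

$$H_\pm=\int\Gamma_1(y)e^{ky}\int_y^{\pm\infty}e^{-kz}f(z,t)\,dz\,dy=e^{k^2}F_\pm-R .$$

Transforming (5), we find

$$\partial_tH_\pm=H_\pm-F_\pm=\omega H_\pm-e^{-k^2}R,$$

and integration gives (10). With $L=|\alpha|+|\beta|+1$, the integral term in (6) yields

$$\int_Ie^{-s}|R|\,ds\le C\int\Gamma_1(y)e^{(|k|+L)|y|}dy\le Ce^{2|k|^2}.$$

The bound on $P$ follows, since $|e^{(t-s)\omega}|\le e^{t\max(1,\operatorname{Re}\omega)}e^{-s}$ for $0\le s\le t$. ∎

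We use two classical facts about a function $h$ analytic on a closed strip $a\le\kappa\le b$. They follow from [16, Theorems 12.9 and 15.19] by a conformal change of variable.

* **(PL)** If $h$ is bounded on the edges and $h=O(e^{C|k|^2})$ in the strip, then $h$ is bounded.
* **(LI)** If $h$ is bounded and $h\not\equiv0$, then $\int\ln|h(a+i\xi)|\,e^{-\pi|\xi|/(b-a)}d\xi>-\infty$.

**Lemma 3.2.** *Let $f(\cdot,0)=0$ and fix $t$. Suppose that $P(k,t)=O(e^{C|k|^2})$ in a strip $a\le\kappa\le b$, where $a<b$, $a<\alpha$ and $b>\beta$. Then $f(\cdot,t)=0$.*

**Proof.** By (10), $P=H_-$ for $\kappa\le a$ and $P=H_+$ for $\kappa\ge b$, so $P$ is bounded there. By (PL) it is bounded everywhere, hence constant. The constant is zero because $H_+\to0$ as $k\to+\infty$. Thus $H_\pm=0$, so $Wf(\cdot,t)=0$ and $f(\cdot,t)=0$. ∎

### 3.1 Infinite Time Interval Case

By (4), the set where $\operatorname{Re}\omega>1$ is

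$$D=\{k:\cos2\kappa\xi<0\}.$$

Each component of $D$ lies between two hyperbolas and contains points with arbitrarily large $|\kappa|$.

**Proposition 3.3.** *Let $f$ be a solution of type $(\alpha,\beta)$ on $[0,\infty)$. There is a function $E$, analytic in $D$, such that*

$$E(k)=H_+(k,0)\ \ (k\in D,\ \kappa>\beta),\qquad E(k)=H_-(k,0)\ \ (k\in D,\ \kappa<\alpha).\tag{12}$$

*If $f(\cdot,0)=0$, then $f\equiv0$.*

**Proof.** By (11), the function

$$E(k)=e^{-k^2}\int_0^\infty e^{-s\omega(k)}R(k,s)\,ds$$

is analytic in $D$. For $k\in D$, multiply (10) by $e^{-t\omega}$ and let $t\to\infty$. The left side tends to zero because $H_\pm=O(e^t)$. This gives (12).

Let $f(\cdot,0)=0$. Then $E$ vanishes on an open part of each component of $D$, and hence on all of $D$. Therefore, for $k\in D$,

$$|P(k,t)|=\Big|e^{-k^2}\int_t^\infty e^{(t-s)\omega}R\,ds\Big|\le e^{|k|^2}\int_t^\infty e^{t-s}|R|\,ds\le Ce^{t+3|k|^2}.$$

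Outside $D$ the same bound holds by (11). Lemma 3.2 completes the proof. ∎

### 3.2 Finite Time Interval Case

On a finite interval, the growth of (4) restricts the initial data themselves. Growth of a symbol at complex frequencies is also the mechanism behind unique continuation for dispersive equations [17].

**Lemma 3.4.** *Let $h$ be bounded and analytic on $b\le\kappa\le b'$, where $b<b'$ and $b\ne0$. Suppose that for some $T>0$ and $0\le\vartheta<1$,*

$$\ln\big|e^{T\omega(k)}h(k)\big|\le Ce^{\vartheta\xi^2}\qquad(k=b+i\xi).$$

*Then $h\equiv0$.*

**Proof.** On the periodic set where $\cos2b\xi\le-\frac12$, formula (4) gives

$$\ln|h(b+i\xi)|\le Ce^{\vartheta\xi^2}-\tfrac T2e^{\xi^2-b^2}.$$

Elsewhere $\ln|h|$ is bounded above. The integral in (LI) therefore equals $-\infty$. ∎

**Proposition 3.5.** *Let $f$ be a solution of type $(\alpha,\beta)$ on $[0,T]$.*

*(i) If $\alpha>\beta$, then $f(\cdot,0)=0$.*

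*(ii) If $0<\alpha\le\beta$, and $f(x,0)=O(e^{Ax})$ as $x\to-\infty$ for some $A>\beta$, then $f\equiv0$.*

**Proof.** Consider the two-sided transform

$$h(k)=H_+(k,0)-H_-(k,0)=\int_{\mathbb R}e^{-kx}\,Wf(x,0)\,dx .$$

If it vanishes in a strip, then $f(\cdot,0)=0$.

(i) Choose $\beta<b<b'<\alpha$ with $b\ne0$. On this strip (10) gives $e^{T\omega}h=H_+(k,T)-H_-(k,T)$, which is bounded. Lemma 3.4 gives $h=0$.

(ii) We have $Wf(x,0)=O(e^{Ax})$ as $x\to-\infty$, so $H_-(k,0)$ is analytic for $\kappa<A$. Fix $0<a<\alpha$ and $\beta<b<b'<A$. The function

$$Q(k)=e^{T\omega(k)}H_-(k,0)+P(k,T)$$

is analytic for $\kappa<A$ and equals $H_-(k,T)$ for $\kappa<\alpha$. For integers $n\ge1$ we estimate it on the boundary of the compact region

$$\Omega_n=\{a\le\kappa\le b',\ |\kappa\xi|\le\pi n\},$$

in which $|k|\le Cn$.

* On the side $\kappa=a$, the function $Q=H_-(\cdot,T)$ is bounded.
* On the arcs $\kappa\xi=\pm\pi n$ we have $\operatorname{Re}\omega<1$, so $\ln|Q|\le Cn^2$ by (11).
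* On the side $\kappa=b'$ we have $\operatorname{Re}\omega\le1+e^{(\pi n/b')^2}$, so $\ln|Q|\le Cn^2+Te^{(\pi n/b')^2}$.

By the maximum principle the last bound holds throughout $\Omega_n$. A point $b+i\xi$ belongs to some $\Omega_n$ with $\pi n\le b|\xi|+\pi$. Choosing $(b/b')^2<\vartheta<1$, we obtain

$$\ln|Q(b+i\xi)|\le Ce^{\vartheta\xi^2}.$$

By (10), $e^{T\omega}h=H_+(k,T)-Q(k)$ on $b\le\kappa\le b'$. Lemma 3.4 gives $h=0$, and so $f(\cdot,0)=0$.

Now fix $t\le T$. By (10), $P(\cdot,t)$ is bounded on both lines $\kappa=a$ and $\kappa=b'$. On the arcs, $\ln|P|\le Cn^2$. The maximum principle in $\Omega_n$ gives $P=O(e^{C|k|^2})$ for $a\le\kappa\le b'$, and Lemma 3.2 gives $f(\cdot,t)=0$. ∎

## 4 q-Viscous Burgers' Equation

Zeros of $\phi$ produce singularities of $u$, which motivates the following definition.

**Definition 4.1.** A *regular solution* of (2) on $I$ is $u=\partial_x\ln\phi$, where $\phi$ is a positive solution in the sense of Definition 2.1. It has initial value $u_0$ if $\phi(x,0)$ is proportional to $\exp\int_0^xu_0$. It is *global* if $I=[0,\infty)$.

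The derivative may be taken in the sense of distributions, so our uniqueness and nonexistence results need no smoothness. The solutions which we construct are smooth and bounded for each $t>0$. The definition also covers the power series interpretation of [7].

**Proposition 4.2.** *Let $u$ be smooth and bounded on $\mathbb R\times[0,T]$. Suppose that the series $e^{-(\partial_x+u)^2}\cdot1$ converges to a smooth function, with uniformly bounded partial sums, and that $u$ satisfies (2). Then $u$ is a regular solution.*

**Proof.** Put $\phi=\exp(\int_0^xu\,dy+r(t))$, where $r'$ is the value of $\omega(\partial_x+u)\cdot1$ at $x=0$. Since $(\partial_x+u)^j\cdot1=\phi^{-1}\partial_x^j\phi$, equation (2) shows that the sums

$$\psi_n=\sum_{j\le n}\frac{(-\partial_x^2)^j\phi}{j!}$$

converge to $\phi-\phi_t$, with $|\psi_n|\le Ce^{M|x|}$.

The map $s\mapsto\Gamma_s$ is analytic for $\operatorname{Re}s>0$ with values in $L^1(e^{M|x|}dx)$, and $\partial_s\Gamma_s=\partial_x^2\Gamma_s$. Its Taylor series about $s=2$ converges at $s=1$, so $W^2\psi_n\to W\phi$. Hence $W^2(\phi-\phi_t)=W\phi$. By injectivity $W(\phi-\phi_t)=\phi$, which gives (5). ∎

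**Theorem 4.3.** *For every $u_0\in L^\infty+L^1$, equation (2) has at most one global regular solution.*

**Proof.** Normalize $\phi(x,0)=\exp\int_0^xu_0\le Ce^{M|x|}$. By Proposition 2.2, the difference of two positive solutions with this initial value has type $(-M,M)$. It vanishes by Proposition 3.3. ∎

### 4.1 Shock Solitons and Fission

Let $N\ge2$, $k_1<\dots<k_N$ and $c_j>0$. The multi-shock solitons of [7] are

$$U=\frac{\Phi_x}{\Phi},\qquad\Phi=\sum_{j=1}^Ne^{\eta_j},\qquad\eta_j=k_jx+\omega(k_j)t+\ln c_j .\tag{13}$$

Two wave numbers $k_-<k_+$ give a single shock $[k_-,k_+]$, with velocity

$$v=-\frac{\omega(k_+)-\omega(k_-)}{k_+-k_-}.$$

In this subsection we assume that no three of the points $(k_j,\omega(k_j))$ are collinear. The next statement is the standard method of dominant exponentials [18], [19].

**Proposition 4.4.** *Let $1=j_0<\dots<j_n=N$ label the vertices of the upper boundary of the convex hull of these points. As $t\to+\infty$, uniformly in $x$,*

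$$U=k_1+\sum_{l=1}^n\frac{k_{j_l}-k_{j_{l-1}}}{1+e^{\eta_{j_{l-1}}-\eta_{j_l}}}+O(e^{-c|t|}).$$

*As $t\to-\infty$, the same formula holds with the lower boundary.*

**Proof.** Let $t\to+\infty$. A point $j$ which is not one of these vertices lies strictly below an edge. Then $\eta_j$ is at most a convex combination of the two phases of that edge, minus $ct$, plus a constant. Hence $e^{\eta_j}\le Ce^{-ct}\Phi$.

For the vertices write $\eta_{j_l}-\eta_{j_{l-1}}=(k_{j_l}-k_{j_{l-1}})(x-x_l(t))$. By concavity, the velocities of the centers $x_l(t)$ increase strictly with $l$. If $x_l$ is the center nearest to $x$, all other centers are at distance at least $ct$ from $x$. All terms of $\Phi$ except $j_{l-1}$ and $j_l$ are then exponentially small relative to $\Phi$, and all fractions except the $l$-th are exponentially close to their limits. This gives the formula. The case $t\to-\infty$ follows on replacing $(t,\omega)$ by $(-t,-\omega)$. ∎

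Thus lower edges are incoming solitons and upper edges are outgoing ones. We say that a shock *can split* if it is the only incoming soliton of a solution (13) which has at least two outgoing solitons.

**Proposition 4.5.** *The shock $[k_-,k_+]$ can split if and only if it violates the Lax condition*

$$\omega'(k_-)\le-v\le\omega'(k_+).\tag{14}$$

*In that case it can split into any number $n\ge2$ of solitons. In particular, $[0,k]$ can split exactly when $k>k_*$, where $k_*$ is the positive root of*

$$e^{k_*^2}=1+2k_*^2 .$$

*For each $k>k_*$ and all $n',n\ge1$, some solution (13) with $k_1=0$ and $k_N=k$ has $n'$ incoming and $n$ outgoing solitons.*

**Proof.** Let $d$ be the height of the graph of $\omega$ above its chord over $[k_-,k_+]$. Condition (14) says that $d'(k_-)\le0\le d'(k_+)$.

Suppose that (14) holds and that $d>0$ somewhere. Then $d'$ takes a positive and later a negative value, so $d''$ takes the signs $+,-,+$ in this order. This is impossible, since $d''=2(1-2k^2)e^{-k^2}$ is positive on a single interval. Hence $d\le0$, and there is only one outgoing soliton.

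If (14) fails, then $d$ has a positive interior maximum. There $d''<0$, because $d'''\ne0$ at the zeros of $d''$. Choose $n-1$ wave numbers close to this point. The slopes of the chords of $d$ between consecutive ones are decreasing and close to zero. The chord from $k_-$ has positive slope and the chord to $k_+$ has negative slope, both bounded away from zero. So the hull has $n$ upper edges and one lower edge.

For $[0,k]$ the first inequality in (14) is strict, and the second fails exactly when $e^{k^2}>1+2k^2$. In this case $d$ also has a negative interior minimum. Placing $n'-1$ further wave numbers near it gives $n'$ lower edges in the same way. Collinear triples can be avoided, since a line meets the graph of $\omega$ in finitely many points. ∎

The threshold $k_*$ maximizes the shock speed $\omega(k)/k$. It differs from the value $1/\sqrt2$ used in [7], which maximizes the group velocity $\omega'(k)$.

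### 4.2 Stability of Multi-Shock Solitons

For an arbitrary soliton (13), write $\Phi_0=\Phi(\cdot,0)$ and consider the data

$$u_0=U(\cdot,0)+w,\qquad m=\int w\,dx,\qquad\|w\|_\Phi=\int|w|\,\Phi_0\,dx .\tag{15}$$

Let $\tilde U=\tilde\Phi_x/\tilde\Phi$ be the soliton with the same wave numbers and with coefficients

$$\tilde c_j=e^mc_j\ \ \text{if }k_j>0\text{ or }j=N,\qquad\tilde c_j=c_j\ \ \text{otherwise}.\tag{16}$$

**Theorem 4.6.** *Let $0<q<1$.*

*(a) Suppose that $k_1\le0\le k_N$ and $\|w\|_\Phi<\infty$. Then the data (15) have a regular solution for a short time. There are $\varepsilon,C>0$, depending only on $\Phi$, such that for $\|w\|_\Phi\le\varepsilon$ they have exactly one global regular solution, and*

$$\sup_x|u-U|\le C(1+t^{-1/2})\,\|w\|_\Phi\qquad(t>0).\tag{17}$$

*For $w$ of any size, a global regular solution satisfies*

$$\sup_x|u-\tilde U|\to0\qquad(t\to\infty).\tag{18}$$

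*The convergence is exponential if $k_1<0<k_N$.*

*(b) Suppose that $k_1>0$ or $k_N<0$. Let $w\ne0$ and*

$$\int e^{(k_N-k_1+\delta)|x|}\,|w|\,dx<\infty\quad\text{for some }\delta>0 .$$

*Then the data (15) have no regular solution on any interval $[0,T]$.*

**Proof.** The equation is invariant under $u(x,t)\mapsto-u(-x,t)$, which reverses the signs of the $k_j$ and of $m$. We may therefore assume $k_N>0$ in (a) and $k_1>0$ in (b). When $k_N=0$, this reflection produces (16) up to a common factor, which does not affect $\tilde U$. Put

$$\mu(x)=\int_{-\infty}^xw,\qquad\phi_0=\Phi_0e^{\mu}.$$

(a) Here $\Phi_0\ge\min(c_1,c_N)$, so $\|w\|_1\le C\|w\|_\Phi$. Write $\Phi_0=\Phi_-+\Phi_+$, where $\Phi_-$ contains the terms with $k_j\le0$. Then

$$g:=\phi_0-\tilde\Phi(\cdot,0)=\Phi_-(e^\mu-1)+\Phi_+(e^\mu-e^m).$$

With $K=e^{\|w\|_1}$ we have

$$|e^{\mu(x)}-1|\le K\int_{-\infty}^x|w|,\qquad|e^{\mu(x)}-e^m|\le K\int_x^\infty|w| .$$

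The function $\Phi_-$ is nonincreasing, and $\Phi_+$ increases from $0$. Hence $g(-\infty)=0$, and by Fubini's theorem

$$\|g'\|_1\le K\int|w(y)|\Big(\Phi_0(y)+\int_y^\infty|\Phi_-'|+\int_{-\infty}^y\Phi_+'\Big)dy\le2K\|w\|_\Phi .\tag{19}$$

Consequently

$$\phi^*=\tilde\Phi+S_tg\tag{20}$$

is a solution of type $(k_1,k_N)$ on $[0,\infty)$ with initial value $\phi_0$. It is positive for small $t$ by Corollary 2.4. By Propositions 2.2 and 3.3, any global positive solution with this initial value equals $\phi^*$. So a global regular solution exists exactly when $\phi^*>0$ everywhere, and then

$$u-\tilde U=\frac{\partial_xS_tg-\tilde U\,S_tg}{\tilde\Phi+S_tg}.\tag{21}$$

For $t\ge0$ we have $\tilde\Phi\ge e^{-|m|}\min(c_1,c_N)$ and $k_1\le\tilde U\le k_N$. If $\|w\|_\Phi$ is small, then (19) and Proposition 2.3 give $|S_tg|\le\frac12\tilde\Phi$, so $\phi^*>0$. Differentiating $\tilde U$ with respect to $m$ shows that $|\tilde U-U|\le(k_N-k_1)|m|$. Together with (21), this proves (17).

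For general $w$, put $\sigma=\omega(k_N)/(2k_N)>0$. In the region $x\ge-\sigma t$ we have $\tilde\Phi\ge\tilde c_Ne^{\omega(k_N)t/2}$, while $S_tg$ is bounded. In the region $x\le-\sigma t$ we use (7). Thus

$$\sup_x\,|S_tg|/\tilde\Phi\to0\qquad(t\to\infty).\tag{22}$$

Since $\partial_xS_tg=O(t^{-1/2})$, formula (21) gives (18). If $k_1<0<k_N$, then $\tilde\Phi\ge c\,e^{t\min(\omega(k_1),\omega(k_N))}$ for all $x$, and (21) decays exponentially.

(b) Let $\phi$ be a positive solution on $[0,T]$ with initial value $\phi_0$. By Proposition 2.2, $f=\phi-\Phi$ has type $(k_1,k_N)$. As $x\to-\infty$,

$$f(x,0)=\Phi_0(e^{\mu}-1)=O\big(e^{(k_N+\delta)x}\big).$$

Proposition 3.5(ii) gives $f\equiv0$. Hence $w=0$, a contradiction. ∎

The solitons $U$ and $\tilde U$ have the same outgoing amplitudes and velocities. Proposition 4.5 therefore gives the following.

**Corollary 4.7.** *For all $n',n\ge1$ there is a process with $n'$ incoming and $n$ outgoing shock solitons which is asymptotically stable in the sense of Theorem 4.6(a).*

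For the fission $[0,k_3]\to[0,k_2]+[k_2,k_3]$ of [7], formula (16) shows that a perturbation of mass $m$ displaces the first outgoing soliton by $-m/k_2$ and leaves the second in place.

### 4.3 Sharpness of the Conditions

In Theorem 4.6(a), the exponential rate of the weight cannot be lowered and smallness cannot be omitted. Also, uniqueness holds only for global solutions. For the last point we adapt the contour integral form of Tychonoff's null solutions [20, Theorem 8.6.7]. In contrast to the classical case, here they produce bounded $u$.

**Proposition 4.8.** *Let $k_1\le0\le k_N$.*

*(i) For each $\delta>0$ there are smooth $w$, with $\sup|w|$ and $\int|w|\Phi_0e^{-\delta|x|}dx$ arbitrarily small, for which no global regular solution exists.*

*(ii) There are $w\in C_c^\infty$ for which no global regular solution exists.*

*(iii) For every $T$ there are infinitely many smooth bounded regular solutions on $[0,T]$ with initial value $U(\cdot,0)$.*

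**Proof.** We may again assume $k_N>0$.

(i) Choose $z\in D$ with $0<\operatorname{Re}z<\min(\delta,k_N)$, and put $\phi_0=\Phi_0+\varepsilon\operatorname{Re}e^{zx}$. For small $\varepsilon>0$ this is positive, and $|w|\le C\varepsilon|e^{zx}|/\Phi_0$. If a global positive solution $\phi$ existed, then $f=\phi-\Phi$ would have type $(k_1,k_N)$ and

$$H_+(k,0)=\frac\varepsilon2\Big(\frac{e^{z^2}}{k-z}+\frac{e^{\bar z^2}}{k-\bar z}\Big).$$

By (12), this function would be analytic in the component of $D$ containing $z$, which is false.

(ii) Let $0\le g\in C_c^\infty$ with $g\ne0$. If $S_tg$ were nonnegative, it would have type $(1,-1)$, contrary to Proposition 3.5(i). Hence $\Phi+BS_tg$ takes a negative value for large $B$. By Propositions 2.2 and 3.3, there is no global positive solution with initial value $\Phi_0+Bg$.

(iii) For $\operatorname{Re}\lambda\ge\lambda_0>2$, let $k(\lambda)$ be the root of $k^2=i\pi-\operatorname{Log}(\lambda-1)$ in the first quadrant. Then $\omega(k(\lambda))=\lambda$, and

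$$\xi^2\ge\ln(\lambda_0-1),\qquad\tfrac\pi2<2\kappa\xi<\tfrac{3\pi}2 .$$

For large $\lambda_0$ we thus have $0<\kappa\le k_N$. Define

$$Z(x,t)=\operatorname{Re}\frac1{2\pi i}\int_{\lambda_0-i\infty}^{\lambda_0+i\infty}e^{k(\lambda)x+\lambda t-\sqrt\lambda}\,d\lambda .$$

Since $e^{|k|^2}\le C|\lambda|$, this is a smooth solution, also in the power series sense. On $[0,T]$ it satisfies $|Z|+|Z_x|\le C(1+e^{k_Nx})\le C\Phi$. Moving the contour to the right gives $Z(x,0)=0$. A standard Laplace inversion gives

$$Z(0,t)=(4\pi t^3)^{-1/2}e^{-1/4t}>0 .$$

For small $\varepsilon$, the functions $\Phi+\varepsilon Z$ are positive on $[0,T]$ and have bounded logarithmic derivatives. These derivatives are distinct for distinct $\varepsilon$, because $Z(0,t)\ne0$ while $Z/\Phi\to0$ as $x\to-\infty$. ∎

### 4.4 Step Initial Data

The same methods settle local solvability of the Riemann problem.

**Proposition 4.9.** *Let $u_0$ be bounded and nonconstant.*

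*(i) Suppose that $u_0=k_\pm$ for large $\pm x$. Then a regular solution exists for a short time if and only if $k_-\le0\le k_+$.*

*(ii) If $\liminf_{x\to-\infty}u_0>\limsup_{x\to+\infty}u_0$, then no regular solution exists on any time interval.*

**Proof.** Let $\phi_0=\exp\int_0^xu_0$.

(i) We have $\phi_0=c_\pm e^{k_\pm x}$ for large $\pm x$. If $k_-\le0\le k_+$, apply Corollary 2.4 with $g=\phi_0-c_-e^{k_-x}-c_+e^{k_+x}$.

If $k_->0$ and $\phi$ is a positive solution, then $\phi-c_-e^{k_-x+\omega(k_-)t}$ has type $(k_-,\max(k_-,k_+))$ and vanishes initially on a left half-line. Proposition 3.5(ii) gives $u_0\equiv k_-$, a contradiction. The case $k_+<0$ follows by reflection.

(ii) Here $\phi_0\le C\rho_{\alpha,\beta}$ for some $\alpha>\beta$. Propositions 2.2 and 3.5(i) exclude a positive solution. ∎

Thus for $q<1$ the data which would produce rarefaction waves in Burgers' equation have no regular evolution.

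## 5 q-Semiclassical Limit

For $q>1$, the rescaled equation (1) is $\phi_t=(W-1)\phi$. Its evolution operator $e^{-t}\sum_nt^nW^n/n!$ preserves positivity, so all bounded data have global regular solutions.

The limit from below is more delicate. By Theorem 4.6(b), there are smooth data with no regular solution for any $q<1$. For such data, the formal expansion in powers of $\ln q$ of [7] cannot represent a regular solution with $q<1$. In the stable case the limit exists, and the smallness condition disappears.

**Theorem 5.1.** *In the original variables, fix $\nu>0$ and data (15) with $k_1\le0\le k_N$ and $\|w\|_\Phi<\infty$. There is $q_0<1$ such that for $q_0<q<1$ equation (2) has a unique global regular solution $u_q$, and it satisfies (18). As $q\to1^-$, the solution $u_q$ converges to the Cole–Hopf solution of*

$$u_t=\nu u_{xx}+2\nu uu_x$$

*with the same data, uniformly on $\mathbb R\times[t_1,t_2]$ for all $0<t_1<t_2$.*

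**Proof.** Assume $k_N>0$. Formula (20) reads $\phi_q=\tilde\Phi_q+\Theta^q_t*g'$, where $g$ does not depend on $q$. The Fourier multiplier is now $\gamma_t^q=e^{-ta_q(\xi)}$, where

$$a_q(\xi)=\frac{e^{\ell\nu\xi^2}-1}{\ell}\cdot\frac{\ell}{1-e^{-\ell}},\qquad\ell=\ln\frac1q,\qquad a_1(\xi)=\nu\xi^2 .$$

Both factors increase with $\ell$. Hence $\nu\xi^2\le a_q\le a_{1/2}$ for $\frac12\le q\le1$, and the function $J$ in (9) satisfies $J_q\le J_{1/2}$. Also $[\nu k_N^2]_q$ has a positive lower bound in this range. The proofs of Corollary 2.4 and of (22) are therefore uniform in $q$. So there are $0<t_1<t_2$ such that $\phi_q>0$ for $t\le t_1$ and for $t\ge t_2$, for all these $q$.

On any interval $[t_1,t_2]\subset(0,\infty)$ we have

$$|\gamma^q_t-\gamma^1_t|\le\min\big(t_2(a_q-a_1),\,e^{-\nu t_1\xi^2}\big).$$

Since $a_q\le a_{1/2}=O(\xi^2)$ near $\xi=0$, dominated convergence in (8) gives $\Theta^q_t\to\Theta^1_t$ uniformly on $\mathbb R\times[t_1,t_2]$. Likewise $G^q_t\to G^1_t$. Because $[\nu k_j^2]_q\to\nu k_j^2$ and $\tilde\Phi_1\ge c$, we obtain

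$$\frac{|\phi_q-\phi_1|+|\partial_x\phi_q-\partial_x\phi_1|}{\tilde\Phi_1}\to0\quad\text{uniformly on }\mathbb R\times[t_1,t_2].$$

The function $\phi_1$ is the ordinary heat evolution of $\phi_0\ge c\,\tilde\Phi(\cdot,0)$, so $\phi_1\ge c\,\tilde\Phi_1$. On the same set $|\partial_x\phi_1|\le C\tilde\Phi_1$. Hence $\phi_q>0$ there for $q$ close to $1$, and $u_q\to u_1$ uniformly. Thus $\phi_q$ is positive for all $t\ge0$. Uniqueness and (18) follow from Theorems 4.3 and 4.6. ∎
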